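\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sqc}{sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Simple Lie algebras with a short grading]{Simple Lie algebras with a short $\ZZ$-grading in positive characteristic}
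\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B50, 17B60, 17B65, 17B70, 17B45}
\keywords{finite $\ZZ$-grading, 5-graded Lie algebra, simple Lie algebra, sandwich, integrable derivation, Jordan pair}

\begin{abstract}
Let $\LL=\LL_{-n}\oplus\dots\oplus\LL_n\neq\LL_0$ be a simple graded Lie algebra of arbitrary dimension over a field of characteristic $p\ge5$. We show that if $n\le p-3$, then $\LL$ is non-degenerate and has a non-trivial $5$-grading. If $\LL$ is also finite-dimensional and central, then it is of Chevalley type. The bound is sharp for every $p$, and the proof does not use the classification of simple modular Lie algebras. As a consequence, for $p\ge 11$ Zelmanov's description of simple Lie algebras with a finite grading holds under the optimal condition $p\ge n+3$ in place of $p\ge 4n+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

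By a $(2n+1)$-grading on a Lie algebra $\LL$ we mean a $\ZZ$-grading of the form $\LL=\bigoplus_{i=-n}^n\LL_i$, in which some components may vanish. It is non-trivial if $\LL\ne\LL_0$. Jordan pairs give rise to $3$-gradings, while structurable algebras and Kantor pairs give rise to $5$-gradings.

A. Stavrova~\cite[Theorem 1.1]{St} proved that a finite-dimensional central simple Lie algebra over a field of characteristic $\neq2,3$ has a non-trivial $5$-grading exactly when it is isotropic of Chevalley type. Here \emph{Chevalley type} means a form of a classical simple Lie algebra of one of the types $A_l$--$G_2$, and \emph{isotropic} means having a non-trivial $\ZZ$-grading. In characteristic $5$ her proof goes through the Block--Wilson--Premet--Strade classification. One may ask how long a grading can be allowed in this theorem, whether the classification can be avoided, and what remains true in infinite dimension. Our main result addresses all three questions.

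Call $x\in\LL$ \emph{integrable} if the Lie $k[\tau]$-algebra $\LL[\tau]$ has an automorphism $1+\tau\ad x+\tau^2\varphi_2+\dots+\tau^m\varphi_m$ with $\varphi_i\in\End_k(\LL)$. Call $\LL$ \emph{non-degenerate} if $(\ad x)^2=0$ implies $x=0$.

\begin{theorem}\label{thm:1}
Let $k$ be a field of characteristic $p\ge5$. Let $\LL$ be a simple Lie algebra over $k$, of any dimension, with a non-trivial $(2n+1)$-grading, where $n\le p-3$. Then the following hold.
\begin{enumerate}
\item Every element of $\LL_i$, $i\ne0$, is integrable.
\item $\LL$ is non-degenerate.
\item If $\LL$ is finite-dimensional and central, then it is of Chevalley type.
\item $\LL$ has a non-trivial $5$-grading.
\end{enumerate}
For $n=p-2$ all four statements fail for the Witt algebra $W(1;1)$.
\end{theorem}

Statements (1)--(3) are proved in Theorem~\ref{thm:int} of \S~\ref{sec:nondeg}, the main work being done in \S~\ref{sec:7} for $p\ge7$ and in \S~\ref{sec:5} for $p=5$. Statement (4) is proved in \S~\ref{sec:5gr}, together with the two corollaries below.

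\begin{corollary}\label{cor:fd}
For a finite-dimensional central simple Lie algebra $\LL$ over a field of characteristic $p\ge 5$, these conditions are equivalent.
\begin{enumerate}
\item $\LL$ is isotropic of Chevalley type.
\item $\LL$ has a non-trivial $5$-grading.
\item $\LL$ has a non-trivial $(2p-5)$-grading.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:zel}
In the setting of Theorem~\ref{thm:1}, let $p\ge11$. Then $\LL$ is isomorphic to one of the following, where $Z$ denotes the center:
\begin{enumerate}
\item $[R,R]/Z$ for a simple associative algebra $R$ with a finite $\ZZ$-grading;
\item $[K,K]/Z$, where $K$ is the space of skew elements of such an algebra with an involution;
\item the Tits--Kantor--Koecher algebra of the Jordan algebra of a symmetric bilinear form;
\item an algebra of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ or $D_4$ over its centroid.
\end{enumerate}
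\end{corollary}

The closest earlier results are the following.

In arbitrary dimension, E. Zelmanov~\cite[Theorem 1]{Zel84} showed that a simple Lie algebra with a non-trivial $(2n+1)$-grading belongs to the list of Corollary~\ref{cor:zel} if the characteristic is $0$ or $p\ge 4n+1$. In that range a $5$-grading can be obtained from the list; see O. Smirnov~\cite{Smi}. We argue in the opposite direction: we construct a $5$-grading directly, and then quote Zelmanov's theorem for $n=2$. For $p=5,7$ we obtain the reduction to $5$-gradings, but we do not claim the list in infinite dimension. E. Garc\'ia, M. G\'omez Lozano and E. Neher~\cite[Theorem 3.1]{GGLN} proved non-degeneracy of simple Kantor pairs when $2$, $3$ and $5$ are invertible. Theorem~\ref{thm:1} covers all simple $5$-graded Lie algebras in characteristic $5$ as well.

In finite dimension, statement (3) is due to A. Premet~\cite{Pre} for $n=1$. For $n=2$ it is proved in~\cite{BdMS} if $p\ge7$, and in~\cite{St}, by means of the classification, if $p=5$. The theorem of~\cite{St} also realizes these algebras through structurable algebras. We do not use that part of it; see~\cite[\S~5]{DMS} for a caveat concerning its proof in characteristic $5$.

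If $p>3n$, statement (1) is immediate, since $\exp(\tau\ad x)$ is an automorphism for degree reasons. For smaller $p$ we study the obstruction to integrability, which is M. Gerstenhaber's squaring operation~\cite{Ger}. For $p\ge 7$, a non-zero obstruction produces a proper subalgebra containing all $\LL_i$ with $i\ne\pm1$. The bound $n\le p-3$ is exactly what allows A. I. Kostrikin's descent~\cite{Kos} to be applied to the associated graded algebra, and this leads to a contradiction.

Throughout, $k$ is a field of characteristic $p\ge5$, and algebras may have infinite dimension. If $x,s,w,\dots$ are elements of a Lie algebra, then $X,S,W,\dots$ denote their adjoint operators.

\section{Preliminaries on $\ZZ$-graded Lie algebras}

\begin{lemma}\label{lem:ends}
Let $\LL=\bigoplus_{i=-q}^r\LL_i\neq\LL_0$ be simple, with $\LL_{-q},\LL_r\ne0$. Then $q,r\ge1$ and $\LL_0=\sum_{i>0}[\LL_i,\LL_{-i}]$. Moreover, $\LL_r$ is an irreducible $\LL_0$-module, it is the centralizer of $\LL_{>0}$, and $\LL=U(\LL_{<0})\LL_r$. The symmetric statements hold for $\LL_{-q}$.
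\end{lemma}
\begin{proof}
The space $\LL_{<0}+\sum_{i>0}[\LL_i,\LL_{-i}]+\LL_{>0}$ is a non-zero ideal. Since $\LL$ is not nilpotent, degrees of both signs occur. If a non-zero $\LL_0$-submodule $Y\subseteq\LL_i$ commutes with $\LL_{>0}$, then $U(\LL_{<0})Y$ is an ideal by the Poincar\'e--Birkhoff--Witt theorem. Hence $i=r$ and $Y=\LL_r$, which gives the remaining claims.
\end{proof}

\begin{definition}
An element $x$ is a \emph{Jordan element} if $X^3=0$, and a \emph{sandwich} if $X^2=0$. We write $Q_x=-\frac12X^2$.
\end{definition}

If $v$ is a sandwich, then $[v,z]$ is a Jordan element for every $z$. Indeed, $[V,[V,Z]]=0$ gives $VZV=0$, so $[V,Z]^2=-VZ^2V$ and $[V,Z]^3=0$.

In a $(2n+1)$-graded algebra, $\LL_{\pm n}$ consist of Jordan elements, and $(\LL_n,\LL_{-n})$ is a Jordan pair with quadratic operators $Q_x$ and triple product $[[x,y],z]$. We use the elementary facts on inverses, homotopes, idempotents and Peirce decompositions in Jordan pairs from~\cite[Chapter I]{Loos}.

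The next lemma is Kostrikin's~\cite[\S~2.1]{Kos}. We include a proof, since the extreme case $m=p-1$ is essential for us.

\begin{lemma}\label{lem:kos}
If $X^m=0$ with $4\le m\le p-1$, and $z=X^{m-1}y$, then $Z^{m-1}=0$.
\end{lemma}
\begin{proof}
Put $g=X^{m-3}y$ and $h=X^{m-2}y$. Expanding $X^m[y,g]=0$ gives $\frac12m(m-3)[h,z]=0$. So $[X,H]=Z$, and $Z$ commutes with $X$ and $H$. For any operator $F$ we have
$$0=X^mF=\sum_{i\ge1}\tbinom mi(\ad X)^i(F)X^{m-i}.$$
Taking $F=H$, $G$ and $\ad(X^{m-4}y)$, we get $ZX^{m-1}=0$ and
\begin{gather*}
2HX^{m-1}+(m-1)ZX^{m-2}=0,\\
mGX^{m-1}+\tbinom m2HX^{m-2}+\tbinom m3ZX^{m-3}=0.
\end{gather*}
Take the commutator of the first relation with $H$, and multiply the second by $Z$ on the right. This gives $cHX^{m-2}Z+(m-2)Z^2X^{m-3}=0$ for both $c=2$ and $c=3$. Hence $Z^2X^{m-3}=0$. Applying $(\ad H)^{m-3}$, we obtain $Z^{m-1}=0$.
\end{proof}

We combine this with the device, familiar from Zelmanov's work, of passing to the span of the values of a polynomial.

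\begin{lemma}\label{lem:depth}
Let $k$ be infinite. Let $\g=\bigoplus_{i\ge-1}\g^i$ be a graded Lie algebra such that $\TT=\g^{-1}\ne0$ and $[z,\TT]\neq0$ for all $0\ne z\in\g^i$, $i\ge0$. Assume that $\g$ has a second, compatible $\ZZ$-grading by \emph{weights} of absolute value at most $p-3$, and that $\TT=\TT_{-1}\oplus\TT_1$ has only weights $\pm1$. Let $\mathfrak a$ be a set of derivations preserving both gradings. Then $\TT_1$ or $\TT_{-1}$ contains a non-zero $\mathfrak a$-invariant subspace spanned by Jordan elements of $\g$.
\end{lemma}
\begin{proof}
Let $v\in\TT_{\pm1}$, and suppose that $V^lz\ne0$ with $z$ homogeneous for both gradings. Since $\TT$ is abelian, after bracketing $z$ with suitable elements of $\TT_1\cup\TT_{-1}$ we may assume $0\ne V^lz\in\TT$. Then the weight of $z$ has absolute value at least $l-1$. Therefore $V^{p-1}=0$.

Consider non-zero polynomial maps $F$ from a vector space with an action of $\mathfrak a$ to one of $\TT_{\pm1}$, such that
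$$F(u+\tau\,du)\equiv F(u)+\tau\,dF(u)\pmod{\tau^2}\qquad(d\in\mathfrak a).$$
The identity map of a non-zero $\TT_{\pm1}$ is an example. Since $k$ is infinite, the span of the values of such a map is $\mathfrak a$-invariant. Choose $F$ and $m$, with $m$ as small as possible, so that $(\ad F(u))^m=0$ for all $u$. Then $m\le p-1$. By the first paragraph, the map $(u,z)\mapsto(\ad F(u))^{m-1}z$ is non-zero when $z$ ranges over a suitable weight component of $\g^{m-2}$. It is a map of the same kind. Lemma~\ref{lem:kos} and the minimality of $m$ now force $m\le3$.
\end{proof}

\section{The obstruction to integrability}

Cochains of $\LL$ are taken with values in $\LL$. If $\LL$ is $(2n+1)$-graded, the cochain complex is graded, and a non-zero homogeneous $j$-cochain has degree of absolute value at most $(j+1)n$. If $f$ is a $2$-cocycle and $f(x,\cdot)=0$, the cocycle identity says that $f$ is \emph{$x$-invariant}:
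$$[x,f(a,b)]=f([x,a],b)+f(a,[x,b]).$$

\begin{definition}
For a derivation $D$ put
$$\exp(D)=\sum_{i=0}^{p-1}\frac{D^i}{i!},\qquad \Sq(D)(a,b)=\sum_{i=1}^{p-1}\frac{[D^ia,D^{p-i}b]}{i!\,(p-i)!}.$$
Then $\Sq(D)$ is a $2$-cocycle, and $\sqc(D)$ denotes its cohomology class. For $x\in\LL$ we write $\Sq(x)=\Sq(X)$ and $\sqc(x)=\sqc(X)$.
\end{definition}

Note that $\Sq(x)=0$ for every Jordan element $x$. The two lemmas below are forms of Gerstenhaber's obstruction theory~\cite{Ger}; see~\cite{BR} for a recent treatment of the associative case.

Let $G_j$ be the group of series $\varphi=1+\tau\varphi_1+\dots\in\End(\LL)[[\tau]]$ that preserve the bracket modulo $\tau^j$. Define $o_j(\varphi)$ by
\begin{equation}\label{eq:obs}
[\varphi a,\varphi b]\equiv\varphi[a,b]+\tau^jo_j(\varphi)(a,b)\pmod{\tau^{j+1}}.
\end{equation}
By the Jacobi identity $o_j(\varphi)$ is a cocycle, and $o_j$ is a group homomorphism. Changing $\varphi_j$ changes $o_j(\varphi)$ by an arbitrary coboundary. Also $\exp(\tau D)\in G_p$ and $o_p(\exp(\tau D))=\Sq(D)$.

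\begin{lemma}\label{lem:sq}
\begin{enumerate}
\item The map $\sqc$ is additive, and $\sqc(\alpha D)=\alpha^p\sqc(D)$.
\item Let $\varphi=1+\tau X+\dots\in G_{p+1}$, and let $f$ represent $\sqc(y)$. Then $\sqc([x,y])$ is represented by the coefficient of $\tau^p$ in $\varphi f(\varphi^{-1}\cdot,\varphi^{-1}\cdot)$.
\item The set $\MM=\{x\in\LL\mid\sqc(x)=0\}$ is a subalgebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\varphi\in G_p$ and $\varphi\equiv1$ modulo $\tau^i$, where $2\le i<p$, then $\varphi_i$ is a derivation. Multiplying by $\exp(-\tau^i\varphi_i)\in G_{p+1}$ makes $\varphi\equiv1$ modulo $\tau^{i+1}$ and does not change $o_p(\varphi)$. So $\varphi_1=0$ implies that $o_p(\varphi)$ is a coboundary. Apply this to $\exp(\tau D)\exp(\tau D')\exp(\tau D+\tau D')^{-1}$. The second claim is clear. This argument works over any commutative $k$-algebra of scalars.

(2) Extend scalars to $k[\tau]/(\tau^{p+1})$, where $\varphi$ is an automorphism. Then $\varphi f(\varphi^{-1}\cdot,\varphi^{-1}\cdot)$ represents $\sqc(\varphi Y\varphi^{-1})$. The coefficients of $\varphi Y\varphi^{-1}=Y+\tau[X,Y]+\dots$ are derivations. By (1), this class is $\sqc(y)+\tau^p\sqc([x,y])$.

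(3) If $x\in\MM$, a series $\varphi$ as in (2) exists. For $y\in\MM$ take $f=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If $X^p=0$ and $\Sq(x)=0$, then $\exp(\tau X)$ is an automorphism of $\LL[\tau]$.
\item If $\LL$ is $(2n+1)$-graded with $n<p$, and $x\in\LL_d\cap\MM$ with $d\ne0$, then $x$ is integrable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\varphi=\exp(\tau X)$ and write $[\varphi a,\varphi b]-\varphi[a,b]=\sum_{j=p}^{2p-2}\tau^jc_j$. Then $c_p=0$. Since $d\varphi/d\tau=X\varphi$, we have $jc_j=Xc_{j-1}$. So all $c_j$ vanish.

(2) We use only series with $\varphi_i$ homogeneous of degree $id$. They form a group and are all polynomials. Starting from $\exp(\tau X)\in G_p$, we pass from $\varphi\in G_j$ to an element of $G_{j+1}$, keeping $\varphi_1=X$. For $j=p$ this is possible by assumption. If $p\nmid j$, differentiating~\eqref{eq:obs} shows that $j\,o_j(\varphi)$ is the coboundary of the coefficient of $\tau^{j-1}$ in $(d\varphi/d\tau)\varphi^{-1}$, so we can correct $\varphi_j$. If $j=2p$, replace $\varphi$ by $\varphi(\tau/2)\varphi(-\tau/2)^{-1}$, on which $o_j$ vanishes because $j$ is even. If $j\ge3p$, then $o_j(\varphi)=0$ by degree.
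\end{proof}

If $k$ is infinite, a subspace stable under all specializations of a polynomial $1+\tau X+\cdots$ is stable under $X$. In particular, the span of the sandwiches is stable under every integrable element. We use this without further comment.

\section{Graded simple Lie algebras in characteristic $p\ge 7$}\label{sec:7}

In this section we prove the following theorem.

\begin{theorem}\label{thm:7}
Let $\LL$ be as in Theorem~\ref{thm:1}, with $k$ infinite and $p\ge7$. Then $\LL_i\subseteq\MM$ for all $i\ne0$.
\end{theorem}

For $x\in\LL_i$ the class $\sqc(x)$ has degree $pi$, so $\MM$ is graded. The largest $\LL_0$-submodule $\MM'$ of $\LL$ contained in $\MM$ is a graded subalgebra, and so is $\PP^0=\LL_0+\MM'$. \emph{Until the end of the section we assume that $\PP^0\ne\LL$}, and seek a contradiction.

Let $q,r$ be as in Lemma~\ref{lem:ends}. Reversing the grading if necessary, assume $q\le r$. Then $r\ge2$, since otherwise $\Sq(\LL_{\pm1})=0$ by degree. Put $\LL_\ev=\bigoplus_i\LL_{2i}$.

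\begin{lemma}\label{lem:even}
We have $\LL_i\subseteq\PP^0$ for $i\ne\pm1$. For $x\in\LL_{\pm2}$, the map $\exp(\tau X)$ is an automorphism. Moreover, $[\LL_r,\LL]\subseteq\PP^0$.
\end{lemma}
\begin{proof}
For $|i|\ge3$ we have $\Sq(\LL_i)=0$ by degree, so $\LL_i\subseteq\MM'$. Let $x\in\LL_{-2}$, and let $Y$ be the span of the values of $f=\Sq(x)$. Since $f$ has degree $-2p$ and $2p-2n\ge6$, we have $Y\subseteq\LL_{\le-6}\subseteq\PP^0$ and $f(\LL_{\le2},\cdot)=0$. Thus $f$ is $\LL_{\le2}$-invariant, and the normalizer $\mathcal N$ of $Y$ contains $\LL_{\le2}$. Then $\LL=\PP^0+\mathcal N$, so
$$U(\LL)Y=U(\PP^0)U(\mathcal N)Y\subseteq\PP^0.$$
By simplicity, $Y=0$. The case $x\in\LL_2$ is symmetric. With Lemma~\ref{lem:lift}(1), this proves the first two claims.

Every $s\in\LL_r$ is a Jordan element. For $\varphi=\exp(\tau S)$ and any cocycle $f$, the polynomial $\varphi f(\varphi^{-1}\cdot,\varphi^{-1}\cdot)$ has degree at most $6<p$. By Lemma~\ref{lem:sq}(2), the $\LL_0$-module $[\LL_r,\LL]$ lies in $\MM$, and hence in $\MM'$.
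\end{proof}

For a proper graded subalgebra $\PP\supseteq\PP^0$ consider the usual filtration: $\PP_{(i)}=\LL$ for $i<0$, $\PP_{(0)}=\PP$, and
$$\PP_{(i+1)}=\{x\in\PP_{(i)}\mid[x,\LL]\subseteq\PP_{(i)}\}\qquad(i\ge0).$$
Its terms are graded, $[\PP_{(i)},\PP_{(l)}]\subseteq\PP_{(i+l)}$, and the ideal $\bigcap_i\PP_{(i)}$ is zero.

\begin{lemma}\label{lem:filt}
There is $j\ge1$ with $\LL_r\subseteq\PP_{(j)}$ and $\LL_r\cap\PP_{(j+1)}=0$. The filtration is finite, and $\LL_r$ consists of sandwiches. The set of proper graded subalgebras containing $\PP^0$ has a maximal element.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:even}, $\LL_r\subseteq\PP_{(1)}$. So $j$ exists because $\LL_r$ is an irreducible $\LL_0$-module. By Lemma~\ref{lem:ends}, at most $2n$ brackets take any non-zero homogeneous element to a non-zero element of $\LL_r$. Hence $\PP_{(j+2n+1)}=0$. Since $\LL_{-r}\subseteq\PP$, we have $[\LL_r,[\LL_r,\LL_{-r}]]\subseteq\LL_r\cap\PP_{(2j)}=0$. For $i>-r$, we have $[\LL_r,[\LL_r,\LL_i]]=0$ by degree.

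Fix $0\ne c\in\LL_r$. Since $\LL=[\LL,\LL]$, we can write $c$ as a finite sum of terms $[uc',u'c'']$, where $c',c''\in\LL_r$ and $u,u'$ are products of adjoint operators of elements of a finite set $\Omega$. If some $\PP$ as above contained $\Omega$, then $c\in\LL_r\cap\PP_{(2j)}=0$. Thus the union of a chain of such subalgebras is proper, and Zorn's lemma applies.
\end{proof}

\begin{notation}
Fix a maximal $\PP$. Put $\g^i=\PP_{(i)}/\PP_{(i+1)}$, $\g=\bigoplus_i\g^i$, and $\TT=\g^{-1}=\LL/\PP$. The grading of $\LL$ induces weights on $\g$, and the hypotheses of Lemma~\ref{lem:depth} hold. The algebra $\LL_\ev\subseteq\PP$ acts on $\g$ by derivations, and $\exp(\tau X)$, $x\in\LL_{\pm2}$, acts by automorphisms.
\end{notation}

The preimage in $\LL$ of a graded $\LL_\ev$-submodule of $\TT$ is a subalgebra, because the bracket of two elements of odd degree lies in $\LL_\ev$. So $\TT$ has no proper non-zero graded $\LL_\ev$-submodules. If $Y\subseteq\TT_{\pm1}$ is an $\LL_0$-submodule, then $Y+[\LL_{\mp2},Y]$ is an $\LL_\ev$-submodule. Therefore:
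\begin{itemize}
\item[$(*)$] an $\LL_{\pm2}$-invariant subspace of $\TT$ that contains a non-zero $\LL_0$-submodule of $\TT_1$ or $\TT_{-1}$ is equal to $\TT$.
\end{itemize}

\begin{lemma}\label{lem:sand}
Both $\TT_1$ and $\TT_{-1}$ are non-zero and are spanned by sandwiches of $\g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:depth} with $\mathfrak a=\LL_0$, and by $(*)$, the space $\TT$ is spanned by Jordan elements of $\g$.

Suppose that $\TT=\TT_{-1}$. Since $\g^i$ embeds in $\Hom(\TT^{\otimes(i+1)},\TT)$, it has weight $i$. Hence $\PP_{(i)}=\LL_{\ge i}$ and $\g\cong\LL$. Then $\LL_{-1}$ is spanned by Jordan elements of $\LL$, so $\LL_{-1}\subseteq\MM'\subseteq\PP$, which is absurd. The case $\TT=\TT_1$ is excluded in the same way.

Let $\Sigma$ be the span of the sandwiches of $\g$. It is invariant under $\LL_{\pm2}$. It is also invariant under $\TT$, since Jordan elements are integrable. By Lemma~\ref{lem:filt} it contains the non-zero image of $\LL_r$ in $\g^j$. Applying $(\ad\TT)^{j+1}$ to this image gives a non-zero graded $\LL_0$-submodule of $\TT$ inside $\Sigma$. By $(*)$, $\TT\subseteq\Sigma$. Finally, the $\g^{-1}$-component of a sandwich is a sandwich, and so are both weight components of a sandwich in $\TT$. This is seen by taking extreme homogeneous terms in the equation $V^2=0$.
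\end{proof}

The next lemma carries this information from $\g$ back to the obstruction on $\LL$.

\begin{lemma}\label{lem:level}
The subspace $[\TT,\g^1]$ of $\g^0$ has weight $0$.
\end{lemma}
\begin{proof}
Say that a $2$-cochain $f$ of $\LL$ has \emph{level $\ge a$} if $f(\PP_{(i)},\PP_{(l)})\subseteq\PP_{(i+l+a)}$ for all $i,l\ge-1$. The filtration is finite, so this holds for all $f$ if $a\ll0$, and only for $f=0$ if $a\gg0$. Let $H^a$ be the space of classes of cocycles of level $\ge a$. Let $K^a_{\pm1}$ be the largest $\LL_0$-submodule of $\LL_{\pm1}$ that $\sqc$ maps into $H^a$.

Let $x\in\LL_{\pm2}$, and let $f$ represent $\sqc(y)$. By Lemmas~\ref{lem:sq}(2) and~\ref{lem:even}, $\sqc([x,y])$ is represented by a linear combination of the maps
\begin{equation}\label{eq:terms}
X^{i_0}f(X^{i_1}\cdot,X^{i_2}\cdot),\qquad i_0+i_1+i_2=p.
\end{equation}
Since $X$ preserves the filtration, the $\LL_0$-module $[\LL_{\pm2},K^a_{\mp1}]$ lies in $K^a_{\pm1}$. So the image of $K^a=K^a_{-1}\oplus K^a_1$ in $\TT$ is a graded $\LL_\ev$-submodule, and equals $0$ or $\TT$. It is $\TT$ for $a\ll0$. It is $0$ for $a\gg0$, since then $K^a\subseteq\MM'$. Choose $a$ such that $K^a$ maps onto $\TT$ and $K^{a+1}\subseteq\PP$.

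Let $I\subseteq\LL_2$ be the preimage of the weight $2$ component of $[\TT,\g^1]$. It is an $\LL_0$-submodule. The bracket of a sandwich with any element is a Jordan element. So by Lemma~\ref{lem:sand}, $I$ is spanned by elements $x$ whose image in $\g^0$ is a Jordan element of $\g$, that is, $X^3\PP_{(i)}\subseteq\PP_{(i+1)}$ for all $i$. As $p\ge7$, one of the exponents in~\eqref{eq:terms} is at least $3$. So for these $x$, $\sqc(y)\in H^a$ implies $\sqc([x,y])\in H^{a+1}$. Hence the $\LL_0$-module $[I,K^a_{-1}]$ lies in $K_1^{a+1}\subseteq\PP$, and $I$ acts trivially on $\TT$.

But $\g^0$ acts faithfully on $\TT$. Thus the weight $2$ component of $[\TT,\g^1]$ is zero. The same argument applies to weight $-2$, and $\g^0$ has no weights other than $0,\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:7}]
Since $\g^j\ne0$ and $j\ge1$, there is a weight vector $0\ne z\in\g^1$. By Lemma~\ref{lem:level} its weight is $\pm1$. Suppose it is $1$; the other case is symmetric. By the same lemma $[z,\TT_1]=0$, and $\LL_2$ annihilates the $\LL_\ev$-module $[\TT,\g^1]$. For $u,v\in\TT_{-1}$ and $x\in\LL_2$ we get
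$$[x,[[z,u],v]]=[[z,u],[x,v]]=[[z,[x,v]],u]=0.$$
The elements of $\TT_{-1}$ annihilated by $\LL_2$ form a graded $\LL_\ev$-submodule. It is zero because $\TT_1\ne0$. Hence $[[z,\TT],\TT]=0$ and $z=0$, a contradiction. So $\PP^0=\LL$, which proves the theorem.
\end{proof}

\section{5-Graded simple Lie algebras in characteristic 5}\label{sec:5}

\begin{theorem}\label{thm:5}
Let $k$ be algebraically closed of characteristic $5$. Let $\LL$ be a simple Lie algebra with a non-trivial $5$-grading and $\dim\LL<|k|$. Then $\Sq(\LL_i)=0$ for all $i\ne0$.
\end{theorem}

For $i=\pm2$ this holds by degree. There are no $1$-cochains of degree $\pm5$, so on $\LL_{\pm1}$ we need not distinguish $\Sq$ from $\sqc$. If $\LL_{-2}=0$, then $\Sq(\LL_1)=0$ by degree, and $\LL_{-1}$ is spanned by Jordan elements by Lemma~\ref{lem:ends} and Lemma~\ref{lem:depth} with $\g=\LL$. The case $\LL_2=0$ is symmetric.

So let $\LL_{\pm2}\ne0$. By symmetry, it suffices to derive a contradiction from the assumption $\Sq(\LL_1)\ne0$, which we now make. By Lemma~\ref{lem:ends}, $\LL_1=[\LL_2,\LL_{-1}]$. Hence there is $y_0\in\LL_{-1}$ such that the subspace
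$$N=\{s\in\LL_2\mid\Sq([s,y_0])=0\}$$
is proper. Put $f=\Sq(y_0)$. By Lemma~\ref{lem:sq}(2), $f\ne0$. This cocycle has degree $-5$, so it is supported on pairs of degrees $(1,2)$, $(2,1)$, $(2,2)$, and it is $\LL_{\le0}$-invariant. Call $s\in\LL_2$ \emph{invertible} if $Q_s:\LL_{-2}\to\LL_2$ is bijective.

\begin{lemma}\label{lem:inv}
The subspace $N$ is the set of non-invertible elements of $\LL_2$. If $e\in\LL_2$ is invertible and $w=Q_e^{-1}e$, then $E:\LL_{-1}\to\LL_1$ and $W:\LL_1\to\LL_{-1}$ are mutually inverse.
\end{lemma}
\begin{proof}
The pair $(e,w)$ is an idempotent of the Jordan pair, and $h=[e,w]$ acts on $\LL_{\pm2}$ as $\pm2$. From $Q_ew=e$ we get $EWE=E$ on $\LL_{-1}$. Hence $H=EW$ is idempotent on $\LL_1$, and $-H=WE$ is idempotent on $\LL_{-1}$. Since $\LL_{\pm1}=[\LL_{\pm2},\LL_{\mp1}]$, the eigenvalue $0$ does not occur on these spaces. This proves the second claim. In particular $y_0=[w,[e,y_0]]$, so $e\notin N$ by Lemma~\ref{lem:sq}(2).

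Conversely, let $s\notin N$ and $f'=\Sq([s,y_0])$. This is an $\LL_{\ge0}$-invariant cocycle of degree $5$. It is non-zero on $\LL_{-1}\times\LL_{-2}$. Indeed, otherwise $f'(\LL_{-2},\LL_{-2})\subseteq\LL_1$ would commute with $\LL_{>0}$, and $f'$ would vanish by Lemma~\ref{lem:ends}. By Lemma~\ref{lem:sq}(2),
$$f'(y,v)=-\tfrac14S^2f(Sy,S^2v)\qquad(y\in\LL_{-1},\ v\in\LL_{-2}).$$
These values span a non-zero $\LL_0$-submodule of $\LL_2$ contained in $S^2\LL_{-2}$. Also, $\{v\mid f'(\LL_{-1},v)=0\}$ is a proper submodule of $\LL_{-2}$ containing the kernel of $S^2$. Since $\LL_{\pm2}$ are irreducible, $s$ is invertible.
\end{proof}

Fix such $e$ and $w$. We use the coordinates of B. Allison's $J$-ternary algebras~\cite{A76}. The space $J=\LL_2$ is a Jordan algebra with product $tu=\frac12[[t,w],u]$ and unit $e$, and its non-invertible elements are those of $N$. For $t\in J$ and $a,b\in\LL_1$ put
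$$t^0=[t,w],\qquad t^-=Q_wt,\qquad a^-=Wa,\qquad t\cdot a=[t^0,a]=[t,a^-].$$
The maps $t\mapsto t^-$ and $a\mapsto a^-$ are bijections onto $\LL_{-2}$ and $\LL_{-1}$. We have $e\cdot a=a$ and
\begin{gather*}
2(tu)\cdot a=t\cdot u\cdot a+u\cdot t\cdot a,\qquad [t\cdot a,b]+[a,t\cdot b]=2t[a,b],\\
[t^0,u^-]=-2(tu)^-,\qquad[t^-,a]=(t\cdot a)^-,\qquad[a^-,b^-]=-[a,b]^-.
\end{gather*}
The first line follows from the Jacobi identity. The second is obtained by applying powers of $W$ to $[t,u]=0$, $[t^0,u]=2tu$, $[t,a]=0$, $[t,a^-]=t\cdot a$ and $[a,b]$.

Let $\dd$ be the centralizer of $e$ in $\LL_0$. It annihilates $w$, all the operations above are $\dd$-equivariant, and $\LL_0=\dd\oplus J^0$.

\begin{lemma}\label{lem:local}
We have $J=ke\oplus N$, and $N$ is an ideal of $J$ containing no non-zero $\dd$-invariant subspace. The algebra $J$ is associative.
\end{lemma}
\begin{proof}
We use Amitsur's counting argument. Suppose that $t-\alpha e$ is invertible for all $\alpha\in k$. Its inverse acts on $\LL_1$ as the inverse operator. These inverses are linearly dependent, since $|k|>\dim J$. So $t$ acts on $\LL_1$ as an algebraic operator without eigenvalues, which is impossible. Hence $J=ke\oplus N$.

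The non-invertible elements of a Jordan algebra are stable under the operators $U_t$. Since multiplication by $t$ is $\frac12(U_{t+e}-U_t-U_e)$, the subspace $N$ is an ideal. The ideal generated by a $\dd$-invariant subspace of $N$ is a proper $\LL_0$-submodule of $\LL_2$, so it is zero. This applies to the span of the associators, because $J/N\cong k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
For $a\in\LL_1$ and $t\in J$ write
$$f(a,t)=g(a,t)^-,\quad f(t,e)=\delta(t)^-,\quad\lambda(a)=g(a,e),\quad\rho_t(a)=[a,\delta(t)].$$
These maps are $\dd$-equivariant. Invariance of $f$ under $u^0$, invariance under $a^-$, and the cocycle identity on $(a,b,e)$ give, respectively,
\begin{align}
g(u\cdot a,t)+2g(a,ut)&=-2u\,g(a,t),\label{eq:a}\\
\rho_t(a)&=\lambda(t\cdot a)-g(a,t),\label{eq:b}\\
\delta([a,b])&=\lambda(a)\cdot b-\lambda(b)\cdot a.\label{eq:c}
\end{align}
Recall that $5=0$. Equation~\eqref{eq:a} with $t=e$, and then~\eqref{eq:b}, yield
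\begin{equation}\label{eq:d}
g(a,u)=2\lambda(u\cdot a)-u\lambda(a),\qquad\rho_u(a)=u\lambda(a)-\lambda(u\cdot a).
\end{equation}
Substituting back into~\eqref{eq:a}, we obtain
$$2\lambda(u\cdot t\cdot a)-\lambda(t\cdot u\cdot a)=t\lambda(u\cdot a)+u\lambda(t\cdot a)-tu\lambda(a).$$
The right side is symmetric in $t,u$. So $\lambda(u\cdot t\cdot a)=\lambda(t\cdot u\cdot a)$, and both equal the right side. By~\eqref{eq:d} this gives
$$\rho_t(u\cdot a)=u\rho_t(a),\qquad\rho_{tu}=t\rho_u+u\rho_t.$$

Put $\{u,t\}=[\delta(u),\delta(t)]=\rho_t(\delta(u))$. This product is skew-symmetric and is a derivation in each argument. Applying $\rho_t$ to~\eqref{eq:c}, we get
\begin{equation}\label{eq:e}
\{[a,b],t\}=\lambda(a)\rho_t(b)-\lambda(b)\rho_t(a).
\end{equation}
Add the instances of~\eqref{eq:e} for $(u\cdot a,b)$ and $(a,u\cdot b)$, and subtract $2u$ times~\eqref{eq:e}. The result is
$$2[a,b]\{u,t\}=\rho_u(b)\rho_t(a)-\rho_u(a)\rho_t(b).$$
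For $a=\delta(u)$ and $b=\delta(t)$ it reads $3\{u,t\}^2=0$. So all $\{u,t\}$ lie in $N$. Their span is $\dd$-invariant, so they vanish by Lemma~\ref{lem:local}. Now~\eqref{eq:e} with $b=t\cdot a$ gives $\rho_t(a)^2=0$, and in the same way $\rho=0$. Thus $\delta(t)\in\LL_1$ commutes with $\LL_{>0}$, and $\delta=0$.

We are left with
$$g(a,t)=\lambda(t\cdot a)=t\lambda(a),\qquad\lambda(a)\cdot b=\lambda(b)\cdot a.$$
As in the proof of Lemma~\ref{lem:inv}, $f\ne0$ implies $g\ne0$. So $\lambda(\LL_1)$ is a non-zero $\dd$-invariant ideal, and equals $J$. Choose $a$ with $\lambda(a)=e$. Then $b=\lambda(b)\cdot a$ for all $b\in\LL_1$.

The element $d=[a,a^-]$ lies in $\dd$. Hence $\lambda([d,a])=[d,e]=0$, so $[d,a]=0$ and $[d,a^-]=0$. For $y=a^-$ we thus have $Ye=-a$, $Ya=-d$ and $Yd=0$. It follows that $\Sq(a^-)(a,e)=0$.

Finally, write $y_0=\alpha a^-+(t\cdot a)^-$ with $\alpha\in k$ and $t\in N$. The second paragraph of the proof of Lemma~\ref{lem:inv} applies to any element of $\LL_{-1}$ in place of $y_0$. Since $t$ is not invertible, it gives $\Sq(t\cdot a)=\Sq([t,a^-])=0$. By Lemma~\ref{lem:sq}(2), $\Sq((t\cdot a)^-)=0$ as well. So $f=\alpha^5\Sq(a^-)$ and $f(a,e)=0$. This contradicts $\lambda(a)=e$.
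\end{proof}

\section{Non-degeneracy and algebraic groups}\label{sec:nondeg}

The centroid of a simple Lie algebra $\LL$ is a field, and $\LL$ remains simple under every field extension of its centroid~\cite[Chapter X, \S~1]{Jac}. If $\LL$ has a finite $\ZZ$-grading, the centroid is graded, and its homogeneous elements of non-zero degree are nilpotent. So the centroid preserves the grading. \emph{From now on we replace $k$ by the centroid and assume that $\LL$ is central.}

Once integrability is known, the deduction of non-degeneracy below follows~\cite{Zel84,GGLN,St}, and the passage to algebraic groups follows~\cite{Pre,BdMS}.

\begin{theorem}\label{thm:int}
Statements \textup{(1)--(3)} of Theorem~\ref{thm:1} hold. If moreover $2n<p$, then $\exp(X)\in\Aut(\LL)$ for all $x\in\LL_i$, $i\ne0$.
\end{theorem}
\begin{proof}
Take an algebraically closed field $F\supseteq k$ with $|F|>\dim\LL$, and let $x\in\LL_i$, $i\ne0$. By Theorems~\ref{thm:7} and~\ref{thm:5}, $\Sq(x)$ is a coboundary over $F$. Applying a $k$-linear projection $F\to k$, we see that it is a coboundary over $k$. Now (1) follows from Lemma~\ref{lem:lift}(2). If $2n<p$, there are no non-zero linear operators of degree $pi$. So $\Sq(x)=0$ and $X^p=0$, and Lemma~\ref{lem:lift}(1) applies.

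For (2) and (3) we may assume that $k$ is algebraically closed. The span of the sandwiches is stable under all $\LL_i$, $i\ne0$, so it is an ideal. If it is non-zero, then $\LL$ is locally nilpotent, because in characteristic $\ne2,3$ finitely many sandwiches generate a nilpotent algebra~\cite[Theorem 1]{Zel80}. But any $x\ne0$ lies in the ideal generated by $[x,\LL]$. Hence it lies in every term of the lower central series of some finitely generated subalgebra. This contradiction proves (2).

Let $\dim\LL<\infty$, and let $G$ be the identity component of $\Aut(\LL)$ with its reduced structure. By (1), $\ad\LL\subseteq\Lie(G)\subseteq\Der(\LL)$. So $\LL$ is a faithful irreducible $G$-module, and $G$ is reductive. The scheme-theoretic center of $G$ acts by scalars that preserve the bracket, so it is trivial. Thus $G$ is a direct product of adjoint simple groups. The simple ideal $\ad\LL$ of $\Lie(G)$ has zero centralizer, so it lies in every non-zero ideal. Hence $G$ is simple. The algebra $[\Lie(G),\Lie(G)]$ is simple of Chevalley type~\cite[Lemma 4.1.6]{BdMS}, and therefore equals $\ad\LL$.
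\end{proof}

\section{Construction of a $5$-grading}\label{sec:5gr}

Let $\LL$ be as in Theorem~\ref{thm:1}, and take $n$ minimal for the given grading. We may assume $n\ge3$, so that $p\ge7$. By non-degeneracy, both $\LL_n$ and $\LL_{-n}$ are non-zero. For $0<i<n$ put
$$A_{\pm i}=[\LL_{\pm n},\LL_{\pm(i-n)}],\qquad A_\pm=\bigoplus_{0<i<n}A_{\pm i}.$$
For $s\in\LL_n$ and $w\in\LL_{-n}$, we have $\ad(Q_sw)=SWS$ on $\LL_{i-n}$ and $\ad[s,w]=SW$ on $\LL_i$. The symmetric formulas also hold. By irreducibility the elements $Q_sw$ span $\LL_n$, and the elements $Q_ws$ span $\LL_{-n}$. Hence $A_\pm=[\LL_{\pm n},A_\mp]$.

There are two cases. The grading in the first one is a split version of the filtration attached to an abelian inner ideal in~\cite{GGM}.

\begin{lemma}\label{lem:caseI}
If $[A_+,A_+]\subseteq\LL_n$ and $[A_-,A_-]\subseteq\LL_{-n}$, then $\LL$ has a non-trivial $5$-grading.
\end{lemma}
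\begin{proof}
Let $B$ be the centralizer of $\LL_n+\LL_{-n}$. It is a graded subalgebra stable under $\LL_0$. Put $\LL^{\pm2}=\LL_{\pm n}$, $\LL^{\pm1}=A_\pm$ and $\LL^0=\LL_0+B$. We claim that $[\LL^i,\LL^j]\subseteq\LL^{i+j}$, where $\LL^i=0$ for $|i|>2$. Up to symmetry, only $[B,A_+]$ and $[A_+,A_-]$ need an argument.

Let $b\in B$ be homogeneous, and let $a=Sy$ with $s\in\LL_n$ and $y\in\LL_{i-n}$, $0<i<n$. Then $[b,a]=S[b,y]$. This lies in $A_+$ unless $[b,y]$ has degree $-n$ or $0$. In the first case $[b,y]\in\LL_{-n}$ is annihilated by $(\ad\LL_n)^2$, since $y$ is. The elements of $\LL_{-n}$ with this property form a proper $\LL_0$-submodule, so $[b,y]=0$. In the second case $[b,a]\in\LL_n$ is annihilated by $(\ad\LL_{-n})^2$, and vanishes likewise.

Let $a\in A_i$ and $a'\in A_{-j}$ with $i>j>0$. Then $[a,a']$ commutes with $\LL_n$. For $w\in\LL_{-n}$ we have $[w,[a,a']]=[[w,a],a']\in[A_-,A_-]\cap\LL_{i-j-n}=0$. So $[a,a']\in B$. The case $i<j$ is symmetric, and the claim follows.

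The subalgebra generated by $\LL_{\pm n}$ and $A_+$ is stable under $\LL_0$. It is stable under $x\in\LL_i$ for $0<i<n$, because $[x,\LL_n]=0$, $[x,\LL_{-n}]\subseteq A_-$ and $[x,A_+]\subseteq A_++\LL_n$. It is also generated by $\LL_{\pm n}$ and $A_-$, so by symmetry it is an ideal. Hence $\LL=\sum_i\LL^i$.

The ideal $\sum_i(\LL^i\cap\LL^{i+1})$ is nilpotent, since its $m$-th power lies in $\sum_i(\LL^i\cap\dots\cap\LL^{i+m})$. So it is zero. Also $B\cap\LL_{\pm n}=0$ by non-degeneracy. Comparing original degrees, we conclude that the sum $\sum_i\LL^i$ is direct.
\end{proof}

In the second case we may assume, reversing the grading if necessary, that
\begin{equation}\label{eq:II}
[A_i,A_j]\ne0\quad\text{for some }i,j>0\text{ with }i+j<n.
\end{equation}
Fix $0\ne s\in\LL_n$. Let $\Lambda=\LL_{-n}/\ker Q_s$ be the local Jordan algebra at $s$. Its product is induced by $\frac12[[w,s],w']$, and its operators $U_w$ by $Q_wQ_s$. The fundamental formula $Q_{Q_sw}=Q_sQ_wQ_s$ holds on all of $\LL$, since both sides annihilate $\LL_{>-n}$.

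\begin{lemma}\label{lem:assoc}
If~\eqref{eq:II} holds, then $\Lambda$ is a non-zero commutative associative algebra without non-zero nilpotent elements.
\end{lemma}
\begin{proof}
Let $y\in\LL_{i-n}$ and $y'\in\LL_{j-n}$. Then $[y,y']=0$ by degree, and applying $S^2$ gives $[Sy,Sy']=0$. This holds for every element of $\LL_n$ in place of $s$. So for $s'\in\LL_n$ we may put
$$\Phi(y,y')=[Sy,S'y']=-[S'y,Sy'].$$
For $w\in\LL_{-n}$ let $D_w=\ad[s,w]$ and $\theta_w=WS$. Applying the derivation $D_w$ to the two expressions for $\Phi$, we get
$$D_w\Phi(y,y')=\Phi(\theta_wy,y')=\Phi(y,\theta_wy').$$
Therefore $D_wD_{w'}\Phi(y,y')=\Phi(\theta_{w'}y,\theta_wy')=D_{w'}D_w\Phi(y,y')$. It follows that $\Phi(\theta_{w_1}\theta_{w_2}\theta_{w_3}y,y')$ is symmetric in $w_1,w_2,w_3$.

On $\LL_{i-n}$, the map $w\mapsto\theta_w$ takes $\frac12[[w,s],w']$ to $\frac12(\theta_w\theta_{w'}+\theta_{w'}\theta_w)$. So if $v$ is an associator for this product, then $[[Q_sv,y],S'y']=\Phi(\theta_vy,y')=0$ for all $y,y',s'$. The set $\{c\in\LL_n\mid[[c,\LL_{i-n}],A_j]=0\}$ is an $\LL_0$-submodule, proper by~\eqref{eq:II}, and hence zero. Thus $Q_sv=0$, and $\Lambda$ is associative.

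If $x^2=0$ in $\Lambda$, then $U_x=0$. So $Q_sx$ is a sandwich by the fundamental formula, and $x=0$. Finally, $\Lambda\ne0$ because $s$ is not a sandwich.
\end{proof}

\begin{lemma}\label{lem:dim1}
If~\eqref{eq:II} holds, then $\dim_k\Lambda=1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:assoc}, $\Lambda$ has a non-zero homomorphism to an infinite field extension of $k$. Extension of scalars preserves our hypotheses and $\dim\Lambda$. So we may assume that $k$ is infinite and that there is a surjective homomorphism $\chi:\Lambda\to k$. We regard $\chi$ as a linear form on $\LL$ through the projections $\LL\to\LL_{-n}\to\Lambda$. Choose $w\in\LL_{-n}$ with $\chi(w)=1$. Then $\chi(Q_yQ_sw)=\chi(y)^2$ for all $y\in\LL$, because only the component of $y$ in $\LL_{-n}$ contributes.

By a \emph{family} we mean a product $\varphi^{(1)}(\tau_1)\cdots\varphi^{(m)}(\tau_m)$, in independent variables, of polynomial automorphisms provided by Theorem~\ref{thm:1}(1). Let $\Gamma$ be the monoid of all specializations of families at points of $k^m$, $m\ge0$. For $g\in\Gamma$ and $x\in\Lambda$ put
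$$\psi_g(x)=\chi(gQ_sx).$$
The span of $\Gamma Q_sx$ is an ideal of $\LL$. So if $\psi_g(x)=0$ for all $g\in\Gamma$, then $x=0$.

Fix $g$, and let $z\in\Lambda$ be the image of $g^{-1}Q_sw$. Then
$$\psi_g(x)^2=\chi(Q_{gQ_sx}Q_sw)=\chi(gQ_sQ_xQ_sg^{-1}Q_sw)=\psi_g(x^2z).$$
Linearizing gives $\psi_g(x)\psi_g(x')=\psi_g(xx'z)$, and consequently
\begin{equation}\label{eq:psi}
\psi_g(xx')\psi_g(x'')=\psi_g(x)\psi_g(x'x'').
\end{equation}

Let $x,x'\in\Lambda$ with $x\ne0$, and let $g$ run through a family on which the polynomial $\psi_g(x)$ is non-zero. Put $\theta=\psi_g(xx')/\psi_g(x)\in k(\tau_1,\dots,\tau_m)$. By~\eqref{eq:psi}, $\theta^l\psi_g(x)=\psi_g(xx'^{\,l})$ for all $l\ge1$. The right side is a polynomial whose degree is bounded independently of $l$. Hence $\theta\in k$.

Any two families are obtained from their product by setting some variables to zero. So the same constant $\theta$ satisfies $\psi_g(xx'-\theta x)=0$ for all $g\in\Gamma$. Thus $xx'\in kx$ for all $x,x'$. If $x,x'$ were linearly independent, we would have $xx'\in kx\cap kx'=0$, and then $x^2=x(x+x')\in kx\cap k(x+x')=0$. This contradicts Lemma~\ref{lem:assoc}.
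\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
In view of Theorem~\ref{thm:int} and Lemma~\ref{lem:caseI}, we need to prove (4) under the assumption~\eqref{eq:II}. By Lemma~\ref{lem:dim1}, $Q_s\LL_{-n}=ke$ for some $e\ne0$. By non-degeneracy and the fundamental formula, $0\ne Q_e\LL_{-n}\subseteq ke$. So $e$ is von Neumann regular, and it extends to an idempotent $(e,w)$ of the Jordan pair $(\LL_n,\LL_{-n})$.

Put $h=[e,w]$. By the Peirce decomposition, $\pm H$ is diagonalizable on $\LL_{\pm n}$ with eigenvalues in $\{0,1,2\}$. It is idempotent on $\LL_{\pm i}$ for $0<i<n$, since $EWE=E$ on $\LL_{i-n}$. By Lemma~\ref{lem:ends}, $H$ is diagonalizable on $\LL_0$ as well. If $x\in\LL_0$ is an eigenvector with eigenvalue $\mu\ne0$, then $[e,x]\neq0$ or $[w,x]\ne0$, and so $\mu\in\{\pm1,\pm2\}$. Since $p\ge7$, the residues $\pm3,\pm4$ differ from $0,\pm1,\pm2$. Hence the eigenspaces of $H$ form a non-trivial $5$-grading.

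The Witt algebra $W(1;1)=\bigoplus_{i=-1}^{p-2}ke_i$ is central simple and is not of Chevalley type, and $e_{p-2}$ is a sandwich by degree. So (2) and (3) fail. Over an infinite extension of $k$, the components of non-zero degree are spanned by the $e_i$, and their integrability would imply (2) as in Theorem~\ref{thm:int}. So (1) fails. Statement (4) fails by (2) applied with $n=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fd}]
The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is Theorem~\ref{thm:1}(3) with $n=p-3$. Assume (1). Then $G=\Aut(\LL)^\circ$ is an isotropic adjoint absolutely simple group, and $\LL=[\Lie(G),\Lie(G)]$ by~\cite[Lemma 4.1.6]{BdMS}. The non-zero weights on $\LL$ of a maximal split torus of $G$ form a possibly non-reduced root system. Let $\beta$ be a root of maximal length. Giving degree $\langle\alpha,\beta^\vee\rangle$ to the weight space of $\alpha$ defines a non-trivial $5$-grading.
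\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zel}]
By Theorem~\ref{thm:1}(4), $\LL$ has a non-trivial $5$-grading. Since $p\ge4\cdot2+1$, Zelmanov's theorem~\cite[Theorem 1]{Zel84} applies to that grading.
\end{proof}

\end{document}
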